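# A short proof of the Medina–Tresch theorem on stochastic bases of transportation cost spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medina and Tresch proved that the stochastic $\ell_1^N$-distortion of a finite metric space equals a min–max–min of expected distortions of random trees. We give a short, self-contained proof. One inequality is the expectation of a telescoping sum. For the other, the expansion of $\delta_x-\delta_y$ in a stochastic basis is an acyclic unit flow, and we graft a random path of this flow onto a random tree.

## 1. The theorem

We use the definitions of [MT, §2].

**Stochastic bases.** Let $(M,d)$ be a metric space with $N+1\ge2$ points and base point $0$. Write $\delta_x$ for the indicator function of $x$. The transportation cost space $\mathcal F(M)$ consists of the functions $\mu:M\to\mathbb R$ with sum zero. Its norm has the two usual descriptions
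$$
\|\mu\|=\min\Big\{\sum_j c_j\,d(x_j,y_j):\ c_j\ge0,\ \mu=\sum_j c_j(\delta_{x_j}-\delta_{y_j})\Big\}
=\max_{\operatorname{Lip}(g)\le1}\sum_x\mu(x)g(x).
$$

Let $0\in S\subset M$. A *stochastic retraction* onto $S$ assigns to each $x\in M$ a probability vector $R(x)$ supported in $S$, with $R(s)=\delta_s$ for $s\in S$. We identify it with the projection $\mu\mapsto\sum_x\mu(x)R(x)$ of $\mathcal F(M)$. A basis $b=(b_n)_{n=1}^N$ of $\mathcal F(M)$ is *stochastic* if its partial sum projections $P_1,\dots,P_N$ are stochastic retractions. Put
$$
\Big|\sum_n a_nb_n\Big|_b=\sum_n|a_n|\,\|b_n\|,\qquad
d_1(b)=\max_{\|\mu\|=1}|\mu|_b,\qquad
sd_1(M)=\min_{b\text{ stochastic}}d_1(b).
$$

**Random trees.** All trees have vertex set $M$, root $0$, and edge lengths given by $d$. The path from $x$ to $y$ in a tree $T$ is $[x,y]_T$, and its length is $d_T(x,y)$. Its vertex nearest the root in $T$ is $m=m_T(x,y)$. We write $[z,m)_T$ for $[z,m]_T$ with $m$ removed.

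An *order* is an enumeration of $M$ as $0,1,\dots,N$ that starts at the base point. A tree is *compatible* with the order if the labels increase along every path from the root. An order *carries* a probability law on trees if the law is supported on compatible trees. Let $\mathcal P$ be the set of laws carried by some order.

Such a law $p$ is *$(x,y)$-independent* if, for $z\in\{x,y\}$ and all $i<n$,
$$
p\big(\{n,i\}\in[z,m]_T\big)=p\big(\{n,i\}\in T\big)\;p\big(n\in[z,m)_T\big).
$$
For $p_0\in\mathcal P$, the set $[p_0]_{x,y}$ consists of the $(x,y)$-independent laws $p$ such that some order carries both $p$ and $p_0$, and $p(e\in T)=p_0(e\in T)$ for every edge $e$.

**Theorem** (Medina–Tresch [MT, §2.4]). *For every finite metric space $M$ as above,*
$$
sd_1(M)=\min_{p_0\in\mathcal P}\ \max_{x\ne y}\ \min_{p\in[p_0]_{x,y}}\ \mathbb E_p\,\frac{d_T(x,y)}{d(x,y)},
$$
*and all the minima are attained. Hence $sd_1(M)\le C$ if and only if there is $p_0\in\mathcal P$ such that every pair $x\neq y$ admits $p\in[p_0]_{x,y}$ with $\mathbb E_p\,d_T(x,y)\le C\,d(x,y)$. The same holds with both inequalities strict.*

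### Previous work

Godard [G] identified the transportation cost spaces of trees with $L_1$-spaces. Dilworth, Kutzarova and Ostrovskii [DKO, Problem 2.6] asked for a condition on $M$ equivalent to $\mathcal F(M)$ being Banach–Mazur close to $\ell_1^N$. The theorem above, the main result of [MT], answers this for stochastic bases. See [AM] for recent work on the general problem.

The only earlier proof I know is the one in [MT, §3]. It has three stages after the description of stochastic bases.

1. It computes the coordinate functionals through a recursion and sums over chains (3.2–3.5).
2. It proves a lower bound for $\mathbb E_p\,d_T(x,y)$ by an induction with three cases (Theorem 3.7).
3. It attains the bound with an "effective charge probability". This is built from three recursively defined functions on chains, and verified by a nine-part lemma and further summations over trees (Lemmas 3.9 and 3.10).

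### What is new

The statement is that of [MT], and so is the reduction to one basis and one pair of points (§2 and §4 below). The new part is §3, which replaces all three stages.

- No formula for the coordinate functionals is needed.
- The lower bound follows by taking expectations in two identities that hold in every tree.
- The minimizer comes from one observation: the flow defined by the coordinates of $\delta_x-\delta_y$ never goes up and then down. As a by-product, a minimizer is obtained from any given $p_0$ by changing parents along a single independent random path.

Representing an acyclic flow by a random path is a classical idea; see [FF] and [LP, Chapter 3]. We include its short proof. No result of [MT] is assumed.

## 2. Bases and trees have the same parameters

Fix an order. A *kernel* is an array $\lambda=(\lambda_{ni})_{0\le i<n\le N}$ of nonnegative numbers with $\sum_{i<n}\lambda_{ni}=1$ for each $n\geq 1$. It defines vectors
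$$
b^\lambda_n=\sum_{i<n}\lambda_{ni}(\delta_n-\delta_i),\qquad\text{with}\qquad \|b^\lambda_n\|=\sum_{i<n}\lambda_{ni}\,d(n,i). \tag{1}
$$
In the norm formula, "$\le$" is immediate, and "$\ge$" follows by testing against $g=-d(n,\cdot)$.

**Lemma** (cf. [MT, Proposition 3.1]). *Up to rescaling their vectors, the stochastic bases are exactly the families $b^\lambda$, over all orders and kernels.*

*Proof.* Let $b$ be stochastic, with $P_k$ given by a stochastic retraction $R_k$ onto $S_k$. Set $P_0=0$, $S_0=\{0\}$ and $R_0\equiv\delta_0$. The range of $P_k$ consists of the zero-sum functions supported in $S_k$. These ranges are nested and have dimension $k$, so $S_k=\{0,\dots,k\}$ in a suitable order. Then
$$
(P_n-P_{n-1})(\delta_n-\delta_0)=\delta_n-R_{n-1}(n)
$$
is a nonzero multiple of $b_n$, and it has the form (1).

Conversely, $b^\lambda$ is unitriangular with respect to the basis $(\delta_n-\delta_0)_{n=1}^N$, so it is a basis. Put $R_k(n)=\delta_0+P_k(\delta_n-\delta_0)$, so that $P_k\mu=\sum_n\mu(n)R_k(n)$. For $n\le k$ we have $R_k(n)=\delta_n$. For $n>k$, the equation $P_kb_n^\lambda=0$ reads $R_k(n)=\sum_{i<n}\lambda_{ni}R_k(i)$. By induction on $n$, each $R_k(n)$ is a probability vector on $\{0,\dots,k\}$. ∎

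A compatible tree is the same thing as a choice of a parent $\pi(n)<n$ for each $n\ge1$. So a law $p_0$ carried by the order has a kernel
$$
\lambda_{ni}=p_0(\pi(n)=i)=p_0(\{n,i\}\in T).
$$
Every kernel arises in this way, by choosing the parents independently. Note that $b_n^\lambda=\mathbb E_{p_0}(\delta_n-\delta_{\pi(n)})$. Passing to another order that carries $p_0$ therefore only permutes these vectors, and does not change $|\cdot|_{b^\lambda}$.

Given $x\ne y$, define the disjoint events
$$
A_n=\{n\in[x,m)_T\},\qquad B_n=\{n\in[y,m)_T\}.
$$
For $i<n$, the edge $\{n,i\}$ lies in $[x,m]_T$ exactly when $A_n$ occurs and $\pi(n)=i$. The same holds for $[y,m]_T$ and $B_n$. Thus a law $p$ carried by our order belongs to $[p_0]_{x,y}$ if and only if, for all $i<n$,
$$
\begin{aligned}
p(A_n,\ \pi(n)=i)&=p(A_n)\,\lambda_{ni},\\
p(B_n,\ \pi(n)=i)&=p(B_n)\,\lambda_{ni},\\
p(\pi(n)=i)&=\lambda_{ni}.
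\end{aligned}\tag{2}
$$

## 3. The main step

**Proposition.** *Let $p_0\in\mathcal P$ have kernel $\lambda$, let $b=b^\lambda$, and let $x\ne y$. Then*
$$
\min_{p\in[p_0]_{x,y}}\mathbb E_p\,d_T(x,y)=|\delta_x-\delta_y|_b .
$$

*Proof.* Write $\delta_x-\delta_y=\sum_{n=1}^N a_nb_n$.

**Step 1: the lower bound.** Let $p\in[p_0]_{x,y}$, and use an order that carries both $p$ and $p_0$. In every compatible tree, summing along the path from $x$ to $y$ gives
$$
\delta_x-\delta_y=\sum_n(\mathbf 1_{A_n}-\mathbf 1_{B_n})(\delta_n-\delta_{\pi(n)}),
\qquad
d_T(x,y)=\sum_n(\mathbf 1_{A_n}+\mathbf 1_{B_n})\,d(n,\pi(n)).
$$
Take expectations, using (1) and (2):
$$
\delta_x-\delta_y=\sum_n\big(p(A_n)-p(B_n)\big)\,b_n,
\qquad
\mathbb E_p\,d_T(x,y)=\sum_n\big(p(A_n)+p(B_n)\big)\,\|b_n\|. \tag{3}
$$
Since $b$ is a basis, $a_n=p(A_n)-p(B_n)$. Hence $\mathbb E_p\,d_T(x,y)\ge\sum_n|a_n|\,\|b_n\|$.

**Step 2: a random path.** Let $a^\pm=\max(\pm a,0)$. For $i<n$ put
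$$
f(n,i)=a_n^+\lambda_{ni},\qquad f(i,n)=a_n^-\lambda_{ni},
$$
and put $f(v,v)=0$. By (1),
$$
\sum_{u,v}f(u,v)(\delta_u-\delta_v)=\sum_na_nb_n=\delta_x-\delta_y .
$$
So $f$ is a unit flow from $x$ to $y$: at each vertex $v$,
$$
h(v):=\delta_x(v)+\sum_uf(u,v)=\delta_y(v)+\sum_wf(v,w). \tag{4}
$$

Call $u\to v$ an *arc* if $f(u,v)>0$. Since $a_n^+$ and $a_n^-$ cannot both be positive,
$$
\text{there are no consecutive arcs } i\to n\to j \text{ with } i,j<n. \tag{5}
$$
In particular there is no directed cycle, since its largest vertex would violate (5).

Start a random walk at $x$. From $v$, it moves to $w$ with probability $f(v,w)/h(v)$, and it stops with probability $\delta_y(v)/h(v)$. Every vertex it can reach has $h(v)>0$, and these probabilities sum to $1$ by (4). As there are no directed cycles, the walk traces a simple path $\Gamma$ and stops, necessarily at $y$.

The walk visits each $v$ with probability $h(v)$. Indeed, by acyclicity we may assume inductively that this holds for every $u$ with an arc $u\to v$. The probability of visiting $v$ is then
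$$
\delta_x(v)+\sum_{u\to v}h(u)\,\frac{f(u,v)}{h(u)}=h(v).
$$
Consequently,
$$
\mathbb P(\Gamma\text{ steps from }u\text{ to }v)=f(u,v). \tag{6}
$$

**Step 3: grafting.** Sample a tree with law $p_0$ independently of $\Gamma$, and let $\pi_0$ be its parent map. By (5), each vertex $n\geq1$ has at most one smaller neighbour on $\Gamma$. Let $\pi(n)$ be that neighbour if it exists, and let $\pi(n)=\pi_0(n)$ otherwise. This defines a compatible tree $T$ containing $\Gamma$, so $[x,y]_T=\Gamma$. Let $p$ be the law of $T$.

For $i<n$, the event $\{A_n,\ \pi(n)=i\}$ says that $\Gamma$ steps from $n$ to $i$. The event $\{B_n,\ \pi(n)=i\}$ says that it steps from $i$ to $n$. By (6),
$$
p(A_n,\ \pi(n)=i)=a_n^+\lambda_{ni},\qquad p(B_n,\ \pi(n)=i)=a_n^-\lambda_{ni}.
$$
Summing over $i$ gives $p(A_n)=a_n^+$ and $p(B_n)=a_n^-$. So the first two equations of (2) hold.

The event $A_n\cup B_n$ depends only on $\Gamma$ and has probability $|a_n|$. Outside it, $\pi(n)=\pi_0(n)$. Therefore
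$$
p(\pi(n)=i)=|a_n|\lambda_{ni}+(1-|a_n|)\lambda_{ni}=\lambda_{ni}.
$$
Thus $p\in[p_0]_{x,y}$, and (3) gives $\mathbb E_p\,d_T(x,y)=\sum_n|a_n|\,\|b_n\|$. ∎

## 4. Proof of the theorem

For every basis $b$,
$$
d_1(b)=\max_{x\ne y}\frac{|\delta_x-\delta_y|_b}{d(x,y)}.
$$
Here "$\ge$" holds because $\|\delta_x-\delta_y\|=d(x,y)$. For "$\le$", apply the triangle inequality for $|\cdot|_b$ to an optimal representation $\mu=\sum_jc_j(\delta_{x_j}-\delta_{y_j})$.

By the Proposition, every $p_0\in\mathcal P$ with kernel $\lambda$ therefore satisfies
$$
d_1(b^\lambda)=\max_{x\ne y}\ \min_{p\in[p_0]_{x,y}}\ \mathbb E_p\,\frac{d_T(x,y)}{d(x,y)}. \tag{7}
$$
Every order and kernel arises from some $p_0$, and rescaling basis vectors does not change $d_1$. By the Lemma, the values of (7) are exactly the numbers $d_1(b)$ with $b$ stochastic.

There is a least such value: there are finitely many orders, the kernels form a compact set, and $d_1(b^\lambda)$ is continuous in $\lambda$ by continuity of matrix inversion. Minimizing (7) over $p_0$ proves the theorem. ∎
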